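# Long-Run Capital Taxation in Judd's Model with Arbitrary Welfare Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judd (1985) showed that the optimal tax on capital vanishes if the optimal plan and its multipliers converge to an interior steady state. Straub and Werning (2020) proved that this premise fails when the elasticity of intertemporal substitution is below one and the planner puts zero weight on capitalists. For positive weights they gave numerical and local evidence. We prove that, with this elasticity below one, every optimal plan converges, whatever the weight and the initial capital. There are three possible limits, in which capital is taxed, untaxed, or subsidized. The zero-tax limit is reached only from a set of initial capital stocks and weights of measure zero. In the other two limits, workers' consumption tends to zero. When the economy starts from the zero-tax capital stock, an explicit critical weight separates perpetual taxation from perpetual subsidy.

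## 1 Introduction

Judd (1985) asked how a government should tax capital in order to redistribute between capitalists, who save, and workers, who do not. His answer, that the tax should vanish in the long run, forms one half of the Chamley–Judd theorem. The answer is conditional: it assumes that the optimal plan and its multipliers converge to an interior steady state.

Straub and Werning (2020) showed that this assumption is substantive. To state their result, let $1/\sigma$ be the capitalists' elasticity of intertemporal substitution and $\gamma\ge0$ their welfare weight. Their Proposition 3 says that if $\sigma>1$ and $\gamma=0$, then workers' consumption converges to zero and the tax converges to a positive limit. For $\gamma>0$, which includes the utilitarian planner, they report simulations that start from the zero-tax capital stock. The simulated tax stays positive when $\gamma$ is below a critical value and negative when $\gamma$ is above it. To our knowledge, this finding has not been proved, and it has not been known whether optimal plans converge at all when $\gamma>0$. The question is not a formality, because the planning problem is nonconvex and has two state variables.

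This paper settles the convergence question for $\sigma>1$. Theorem 1 shows that every optimal plan converges to one of three steady states, so optimal cycles and chaos are impossible. Theorem 2 shows that the zero-tax steady state is reached only from a null set of initial capital stocks and weights. Thus immiseration of workers is the generic outcome, and not a consequence of ignoring capitalists. Theorem 3 gives conditions for each of the other two limits and proves the pattern found in the simulations. We allow any smooth neoclassical technology and any smooth, strictly concave utility function of workers that is unbounded below.

The idea of the proof is as follows. Past promises turn the initial weight $\gamma$ into a time-varying effective weight $\Gamma_t$. Once $\Gamma_t$ is nonpositive it falls forever, which is why the case $\gamma=0$ is tractable. While $\Gamma_t$ is positive, it need not be monotone. For this region we construct a Lyapunov function, which shows that capital crosses its zero-tax level at most once. Below that level, a geometric average of $\Gamma_t$ and workers' marginal utility is monotone. Above it, a backward induction rules out recurrent oscillations.

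**Related literature.** Chamley (1986) obtained the zero-tax result with a representative agent. In Judd's model, Kemp, Long, and Shimomura (1993) raised the possibility of cycles in continuous time, and Lansing (1999) found a nonzero limiting tax under logarithmic utility. Reinhorn (2019) showed that these two cases, zero tax and unit elasticity, essentially exhaust the interior steady states. These results on steady states do not say whether any of them is reached.

The closest work is Straub and Werning (2020), whose formulation we adopt. Our treatment of $\Gamma_t\le 0$ follows their idea that the multiplier on the implementability constraint diverges. They also study the local dynamics near the zero-tax steady state in continuous time, and our proof of Theorem 2 contains a discrete-time counterpart. We borrow two further ideas. The scaling perturbation in the proof of Theorem 1 is of the kind Kamihigashi (2001) uses to derive transversality conditions. The Lyapunov function uses only the sign of the marginal product gap, in the spirit of the multipliers of Zames and Falb (1968).

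## 2 Judd (1985)'s model

Time is indexed by $t=0,1,\dots$. Workers supply one unit of labor, hold no assets, and consume $c_t$. Capitalists own the capital $k_t$ and consume $C_t$. Their period utilities are $u(c_t)$ and $U(C_t)$, and both discount at $\beta\in(0,1)$. With government spending $g$ and depreciation rate $\delta$, the resource constraint is
$$c_t+C_t+k_{t+1}=F(k_t):=f(k_t)+(1-\delta)k_t-g. \tag{2.1}$$
Define $k^*$ by $\beta F'(k^*)=1$, and let $\Phi(k):=F(k)-k/\beta$. We maintain the following assumption.

**Assumption 1.**

1. $f$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $f(0)=0$, $f'>0>f''$, $f'(0)=\infty$, and $f'(\infty)=0$. Moreover $\delta\in(0,1]$, $g>0$, and $\Phi(k^*)>0$.
2. $u$ is $C^2$ on $(0,\infty)$, with $u'>0>u''$ and $u(0)=-\infty$.
3. $U(C)=C^{1-\sigma}/(1-\sigma)$ with $\sigma>1$.

The government cannot borrow. It commits to wealth taxes $\tau_t$, pays for $g$, and transfers the balance, positive or negative, to workers. Capitalists earn $R_t=(1-\tau_t)F'(k_t)$ and face the budget constraint $C_t+k_{t+1}=R_tk_t$. Their optimality conditions are $C_{t+1}^\sigma=\beta R_{t+1}C_t^\sigma$ and $\beta^tC_t^{-\sigma}k_{t+1}\to0$. Eliminating returns gives the implementability constraint
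$$k_{t+1}=\sum_{j\ge1}\beta^jC_t^\sigma C_{t+j}^{1-\sigma}. \tag{2.2}$$
Given $k_0$, a *plan* is a positive sequence $\{(c_t,C_t,k_{t+1})\}$ satisfying (2.1) and (2.2). It is *optimal* if it maximizes
$$\sum_{t\ge0}\beta^t\,[u(c_t)+\gamma U(C_t)].$$

In a steady state with capital $k$, we have $R=1/\beta$, $C=(1-\beta)k/\beta$, and $c=\Phi(k)$. The function $\Phi$ is strictly concave, peaks at $k^*$, and has two zeros $k_L<k^*<k_H$. We assume $k_0>k_L$ throughout. At the zero-tax steady state $k^*$, write
$$c^*:=\Phi(k^*),\qquad C^*:=(1-\beta)k^*/\beta,\qquad \lambda^*:=u'(c^*),\qquad \gamma^*:=\lambda^*(C^*)^\sigma .$$
At the weight $\gamma^*$, a planner in this steady state has no wish to redistribute.

It is convenient to set $p:=\sigma/(\sigma-1)$, so that $1/p+1/\sigma=1$, and
$$q_t:=\sum_{j\ge0}\beta^jC_{t+j}^{1-\sigma},\qquad y_t:=C_t+k_{t+1},\qquad s_t:=\frac{k_{t+1}}{y_t},\qquad \chi_t:=\frac{C_t}{k_{t+1}}.$$
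Here $y_t$ is capitalists' wealth and $s_t$ is their saving rate. Their continuation utility is $-q_t/(\sigma-1)$. By (2.2),
$$q_t=\frac{y_t}{C_t^{\sigma}}=\frac{C_t^{1-\sigma}}{1-s_t}=\frac{y_t^{1-\sigma}}{(1-s_t)^{\sigma}}=\frac{k_{t+1}^{1-\sigma}s_t^{\sigma-1}}{(1-s_t)^{\sigma}},\qquad q_{t+1}=\frac{s_t}{\beta}q_t. \tag{2.3}$$
Thus $s_t$ is strictly increasing as a function of $(q_t,y_t)$, and also as a function of $(q_t,k_{t+1})$. It equals $\beta$ when $k_{t+1}=\kappa(q_t)$, where $\kappa(q):=\beta(1-\beta)^{-p}q^{1-p}$ is decreasing. Define $q^*$ by $\kappa(q^*)=k^*$.

**Lemma 2.1 (Bounds and existence).** *There is a compact subset of $(0,\infty)$, depending on $k_0$ but not on $\gamma$, that contains $k_t,C_t,y_t,q_t,\chi_t$ for every plan and every $t$. An optimal plan exists and has finite welfare.*

**Lemma 2.2 (Optimality conditions).** *Take an optimal plan, and let $\lambda_t=u'(c_t)$ and $b_t:=\beta F'(k_t)$. There exist $\theta_t$ and $\Gamma_t$ with $\Gamma_0=\gamma$ such that*
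$$b_{t+1}\lambda_{t+1}=(1+\theta_t)\lambda_t, \tag{2.4a}$$
$$\Gamma_{t+1}=\Gamma_t-(\sigma-1)\theta_t\lambda_tC_t^\sigma, \tag{2.4b}$$
$$\theta_t=\chi_t(1-m_t)/\sigma,\qquad\text{where } \rho_t:=\Gamma_t/\lambda_t,\quad m_t:=\rho_t/C_t^\sigma. \tag{2.4c}$$

The ratio $m_t$ compares the weighted marginal utility of capitalists with that of workers. If $m_t<1$, the planner would like to redistribute toward workers, and (2.4b) then *lowers* the effective weight on capitalists. This is the source of instability when $\sigma>1$. Note that if a plan satisfying (2.4) with $\lambda_t=u'(c_t)$ converges to the zero-tax steady state, then $\theta_t\to0$, $m_t\to1$, and $\Gamma_t\to\gamma^*$.

## 3 Global convergence

We first show that it suffices to prove the convergence of one variable.

**Lemma 3.1 (Convergence criterion).** *If $c_t$ or $k_t$ converges along a plan, then $(c_t,C_t,k_t)\to(\Phi(k),(1-\beta)k/\beta,k)$ for some $k>0$.*

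The main difficulty is to rule out plans that oscillate around $k^*$ with $\Gamma_t>0$. Let $\mathcal C(q)$ be the solution $C$ of $q=C^{1-\sigma}+k^*C^{-\sigma}$, and let $c^\circ(q):=c^*+C^*-\mathcal C(q)$. These are the consumption levels of capitalists and workers when $q_t=q$ and $k_t=k_{t+1}=k^*$. The function $\mathcal C$ is strictly decreasing, and $\mathcal C(q^*)=C^*$.

Write $\wedge$ and $\vee$ for minimum and maximum, and set $u'(c)=\infty$ for $c\le0$. When $\Gamma_t>0$, define
$$M_t:=\max\left\{1,\ (q_t/q^*)^{1/(\sigma-1)},\ \mathcal C(q_t\wedge q^*)\,\rho_t^{-1/\sigma}\right\}, \tag{3.1}$$
$$V_t^-:=M_t\,\frac{u'(c^\circ(q_t\wedge q^*))}{\lambda_t},\qquad V_t^+:=M_t\,\frac{\lambda^*}{u'(c^\circ(q_t\vee q^*))}.$$
Let $V_t:=V_t^-$ if $k_t<k^*$, and $V_t:=V_t^+$ if $k_t\ge k^*$. Note that $V_t^+\ge1$.

**Lemma 3.2 (Lyapunov function).** *Take an optimal plan with $\Gamma_t>0$ for all $t$.*

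1. *If $k_{t+1}<k^*$, then $V_t\le V_t^-\le V_{t+1}$. The last inequality is strict if $V_t^-<\infty$.*
2. *If $k_{t+1}\ge k^*$, then $V_t\le V_t^+\le V_{t+1}$.*

If $V_t$ ever exceeded one, it would keep growing until $\Gamma_t$ became nonpositive. This observation leads to the following result.

**Proposition 3.3 (At most one crossing).** *Take an optimal plan with $\Gamma_t>0$ for all $t$.*

1. *If $k_t<k^*$ for all large $t$, then the plan converges to the zero-tax steady state.*
2. *If $k_t\ge k^*$ for some $t$, then $k_{t+1}\ge k^*$, $q_t\le q^*$, and $\rho_t\ge (C^*)^\sigma$.*

The Lyapunov function is constant once such a plan is above $k^*$, so that region needs a separate argument.

**Lemma 3.4 (Plans above $k^*$).** *Suppose a plan satisfies (2.4) with $\lambda_t=u'(c_t)$, and $k_t\ge k^*$ for all large $t$. Then it converges to the steady state with capital $k^*$ or $k_H$.*

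We can now state the main result.

**Theorem 1 (Global convergence).** *For every $k_0>k_L$ and $\gamma\ge0$, every optimal plan converges, and exactly one of the following holds.*

- **(L)** *$k_t\to k_L$, $c_t\to0$, and $\tau_t\to1-1/(\beta F'(k_L))>0$.*
- **(Z)** *$k_t\to k^*$, $c_t\to c^*$, and $\tau_t\to0$.*
- **(H)** *$k_t\to k_H$, $c_t\to0$, and $\tau_t\to1-1/(\beta F'(k_H))<0$.*

*Case (L) occurs if and only if $\Gamma_t\le0$ for some $t$.*

## 4 Which steady state is reached?

The premise of Judd's theorem is case (Z). The next theorem shows that this case is exceptional.

**Theorem 2 (Zero taxation is nongeneric).** *The set of $(k_0,\gamma)$ for which some optimal plan satisfies (Z) lies in a countable union of $C^1$ curves. Hence, for Lebesgue almost every $(k_0,\gamma)$, every optimal plan has $c_t\to0$ and a nonzero limiting tax.*

Both remaining cases occur on sets of positive measure.

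**Theorem 3 (Tax or subsidy).**

1. *For each $k_0>k_L$ there is $\underline\gamma>0$ such that every optimal plan satisfies (L) if $\gamma<\underline\gamma$. If $k_0\ge k^*$, we may take $\underline\gamma=u'(F(k_0)-k^*/\beta)\,(C^*)^\sigma$.*
2. *If $k_0\ge k^*$ and $\gamma\ge\sigma\lambda^*F(k_0)^\sigma$, the optimal plan is unique and satisfies (H).*
3. *Let $k_0=k^*$. If $\gamma<\gamma^*$, every optimal plan satisfies (L). If $\gamma=\gamma^*$, the unique optimal plan is constant. If $\gamma>\gamma^*$, the optimal plan is unique and satisfies (H).*

Part 3 is the pattern in the simulations of Straub and Werning (2020). For $k_0\ne k^*$, Theorems 1 and 2 apply, but we do not claim that a single critical weight separates (L) from (H).

**Example 1.** Let $f(k)=4\sqrt k$, $\delta=1$, $g=3/2$, $\beta=1/2$, and $u(c)=U(c)=-1/c$. Then $(k_L,k^*,k_H)=(1/4,1,9/4)$, $c^*=1/2$, $C^*=1$, and $\gamma^*=4$. Suppose $k_0=1$. For every $\gamma<4$, including the utilitarian weight $\gamma=1$, the wealth tax converges to 50%. For every $\gamma>4$, it converges to $-50\%$. In both cases $c_t\to0$.

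## Appendix A: Proofs

### A.1 Proof of Lemma 2.1

Allow $c_t=0$ for the moment. Since $F(k_t)>0$, we have $k_t\ge F^{-1}(0)>0$. Since $k_{t+1}\le F(k_t)$ and $F'(\infty)<1$, capital is bounded above. Hence $y_t$ stays in a compact subset of $(0,\infty)$, and $q_t\ge y_t^{1-\sigma}$ is bounded away from zero.

By (2.3), $1-s_t\le Aq_t^{-1/\sigma}$ for a constant $A$. Choose $\bar q$ with $A\bar q^{-1/\sigma}=(1-\beta)/2$. If $q_T>\bar q$, induction gives $q_{t+1}\ge q_t(1+\beta)/(2\beta)$ for all $t\ge T$. Then $\sum_t(1-s_t)<\infty$, so $\beta^tq_t=q_0s_0\cdots s_{t-1}$ has a positive limit. This is impossible, because $\beta^tq_t$ is the tail of a convergent series. Thus $q_t\le\bar q$ and $C_t\ge\bar q^{1-p}$, which gives all the bounds.

With $c_t=0$ allowed, the set of plans is therefore compact in the product topology, and welfare is upper semicontinuous. Take $k\in(k_L,k_H)$ with $k/\beta<F(k_0)$, which is possible because $k_0>k_L$. The plan with $k_{t+1}=k$ and $C_t=(1-\beta)k/\beta$ for all $t$ has finite welfare. So a maximizer exists, and it has $c_t>0$ because $u(0)=-\infty$. ∎

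### A.2 Proof of Lemma 2.2

With $z_t:=q_t-\beta q_{t+1}$, we have
$$C_t=z_t^{1-p},\qquad k_{t+1}=\beta q_{t+1}z_t^{-p}. \tag{A.1}$$
A small change in finitely many $q_t$ yields another plan and changes finitely many $c_t$. Welfare equals $\sum_t\beta^tu(c_t)-\gamma q_0/(\sigma-1)$. Define
$$\xi_t:=b_{t+1}\lambda_{t+1}-\lambda_t,\qquad \Gamma_t:=C_t^\sigma(\lambda_t-\sigma\xi_t/\chi_t).$$
By (2.1) and (A.1), the differential of $\sum_t\beta^tu(c_t)$ is
$$\sum_t\beta^t(-\lambda_t\,dC_t+\xi_t\,dk_{t+1})=\sum_t\beta^t\Big(\frac{\Gamma_t}{\sigma-1}\,dz_t+\beta\xi_tC_t^\sigma\,dq_{t+1}\Big). \tag{A.2}$$
The first-order condition for $q_0$ is $\Gamma_0=\gamma$, and that for $q_{t+1}$ is $\Gamma_{t+1}=\Gamma_t-(\sigma-1)\xi_tC_t^\sigma$. Setting $\theta_t=\xi_t/\lambda_t$ gives (2.4). ∎

We record two consequences of (2.4). Let $w(k):=F(k)-kF'(k)$, which is strictly increasing with $w(k^*)=c^*$. Define
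$$Z_t:=\lambda_ty_t-\Gamma_tq_t=\lambda_ty_t(1-m_t)=\sigma\lambda_t\theta_ty_t/\chi_t,$$
which has the sign of $\theta_t$.

**Lemma A.1.** *Suppose a plan and positive numbers $\lambda_t$ satisfy (2.4). Then*
$$Z_t=\beta\big[Z_{t+1}+\lambda_{t+1}(c_{t+1}-w(k_{t+1}))\big]. \tag{A.3}$$
*Moreover, $\rho_t<\sigma y_t^\sigma$, and $\rho_t$ is bounded below. There is $\varepsilon>0$, depending only on $k_0$, such that $\Gamma_{t+1}>0$ implies $\rho_t\ge\varepsilon$.*

*Proof.* Using (2.4) and $\beta q_{t+1}=k_{t+1}C_t^{-\sigma}$, we obtain
$$b_{t+1}\lambda_{t+1}k_{t+1}-\beta\Gamma_{t+1}q_{t+1}=\lambda_tk_{t+1}(1-m_t+\sigma\theta_t)=Z_t.$$
This is (A.3), since $kF'(k)-y=c-w(k)$ at date $t+1$. It also gives
$$-\beta\Gamma_{t+1}q_{t+1}\le Z_t<\sigma b_{t+1}\lambda_{t+1}y_t/\chi_t,$$
so $\rho_t$ is bounded below by Lemma 2.1. Next, $1+\theta_t>0$ means $m_t<1+\sigma/\chi_t$, so $\rho_t<C_t^{\sigma-1}(C_t+\sigma k_{t+1})\le\sigma y_t^\sigma$. Finally, $\Gamma_{t+1}>0$ is equivalent to $m_t>\chi_t/(p+\chi_t)$, and Lemma 2.1 gives $\varepsilon$. ∎

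**Lemma A.2.** *Suppose a plan and positive numbers $\lambda_t$ satisfy (2.4). If $t\ge1$, $k_t\ge k^*$, $c_t>\Phi(k_t)$, $k_{t+1}<k_t$, and $\lambda_{t+1}\ge\lambda_t$, then $C_t<C_{t-1}$ and $\lambda_t>\lambda_{t-1}$.*

*Proof.* Let $b:=b_t\le1$. By (2.4a), $1+\theta_t\ge b_{t+1}>b$. Since $c_t>\Phi(k_t)$, we have $\beta R_t=\beta y_t/k_t<1$. Hence $C_t<C_{t-1}$ and
$$\beta y_t/\chi_t=(\beta R_t)^{1/p}\,k_tk_{t+1}/C_{t-1}<k_t^2/C_{t-1}.$$
It follows that $\beta Z_t\ge-\sigma(1-b)\lambda_tk_t^2/C_{t-1}$. By (A.3),
$$Z_{t-1}=\beta Z_t+\lambda_t(b-\beta R_t)k_t>-\sigma(1-b)\lambda_t\Big(\frac{k_t^2}{C_{t-1}}+k_t\Big)=-\sigma(1-b)\lambda_t\frac{y_{t-1}}{\chi_{t-1}}.$$
Thus $b\lambda_t-\lambda_{t-1}=\lambda_{t-1}\theta_{t-1}>-(1-b)\lambda_t$, that is, $\lambda_t>\lambda_{t-1}$. ∎

### A.3 Proof of Lemma 3.1

It suffices to show that $q_t$ converges. Then $s_t\to\beta$, and (2.1) and (2.3) give the claim.

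Fix $q^\circ>0$ and $k^\circ=\kappa(q^\circ)$. We first note that
$$k_{t+1}\ge k^\circ\text{ for all }t\ge T\quad\Longrightarrow\quad q_t\le q^\circ\text{ for all }t\ge T. \tag{A.4}$$
Otherwise $s_t$ would stay above a constant greater than $\beta$ from some date on, and $q_t\to\infty$ would contradict Lemma 2.1. The same statement holds with both inequalities reversed. Hence $q_t$ converges if $k_t$ does.

Now let $c_t\to\bar c$, and suppose $\Phi(k^\circ)>\bar c$. Take $\epsilon>0$ and $T\ge1$ such that $F(k^\circ)-c_t\ge k^\circ/\beta+\epsilon$ for $t\ge T$. Suppose $q_{t-1}\le q^\circ\le q_t$ for some $t\ge T$. By (A.1), $k_t$ is decreasing in $q_{t-1}$ and increasing in $q_t$, so $k_t\ge k^\circ$. Then $y_t\ge k^\circ/\beta+\epsilon$, so $s_t\ge s^\circ$ for a constant $s^\circ>\beta$. Consequently $k_{t+1}\ge k^\circ$ and $q_{t+1}\ge q^\circ$. By induction $q_t\to\infty$, a contradiction. Thus $q_t$ crosses $q^\circ$ upward only finitely often.

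If $\Phi(k^\circ)<\bar c$, reversing the inequalities shows that a late downward crossing forces $q_t\to0$, again a contradiction. At most two levels $q^\circ$ satisfy $\Phi(k^\circ)=\bar c$. Therefore $\liminf q_t=\limsup q_t$. ∎

### A.4 Proof of Lemma 3.2

We drop the subscript $t$ and write primes for date $t+1$ (except in $u'$). Denote the three terms in (3.1) by $A_0,A_1,A_2$. We use four facts.

First, $k'\ge k^*$ if and only if $C\ge\mathcal C(q)$. Second, by the monotonicity of $s$,
$$k'<k^*\implies q'\wedge q^*\le q\wedge q^*,\qquad k'\ge k^*\implies q'\vee q^*\ge q\vee q^*. \tag{A.5}$$
Third, since $C^\sigma=((1-s)q)^{-p}$,
$$\Big(\frac{A_2}{A_1}\Big)^\sigma=\frac1m\Big(\frac{1-s}{1-\beta}\Big)^p\qquad\text{if }q\ge q^*. \tag{A.6}$$
Fourth, let $G:=\lambda^{1/p}\Gamma^{1/\sigma}$. By (2.4) and the weighted AM–GM inequality,
$$(b')^{1/p}\frac{G'}{G}=(1+\theta)^{1/p}\Big(1-\frac{(\sigma-1)\theta}{m}\Big)^{1/\sigma}\le1-\frac{\theta(1-m)}{pm}\le1. \tag{A.7}$$

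**Step 1: if $k'<k^*$, then $M'/\lambda'>M/\lambda$.** Here $b'>1$.

*Case $M=A_0$.* Then $q\le q^*$ and $\rho\ge\mathcal C(q)^\sigma>C^\sigma$. So $\theta<0$ and $\lambda'<\lambda$, while $M'\ge1=M$.

*Case $M=A_1$.* Then $q\ge q^*$. By (A.6) and Bernoulli's inequality,
$$m\ge\Big(\frac{1-s}{1-\beta}\Big)^p\ge1-p\,\frac{s-\beta}{1-\beta}.$$
Since $\chi=(1-s)/s$,
$$(\sigma-1)\theta\le\frac{(1-s)(s-\beta)}{s(1-\beta)}\le1-\frac\beta s\le\log\frac s\beta .$$
Hence $1+\theta\le(s/\beta)^{1/(\sigma-1)}=A_1'/A_1$, and (2.4a) gives $A_1'/\lambda'\ge b'A_1/\lambda$.

*Case $M=A_2$.* We have $A_2/\lambda=\mathcal C(q\wedge q^*)/G$, which strictly increases by (A.5) and (A.7).

**Step 2: if $k'\ge k^*$, then $M'\ge M$. If moreover $M=A_2$, then**
$$\theta\ge0\quad\text{and}\quad M'\ge(1+\theta)^{1/\sigma}M. \tag{A.8}$$
The case $M=A_0$ is trivial, and the case $M=A_1$ follows from (A.5). Suppose $M=A_2$. Since $b'\le1$, we have $\lambda'\ge(1+\theta)\lambda$.

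If $q\ge q^*$, then $s\ge\beta$, and (A.6) gives $m\le1$. Thus $\theta\ge0$, $\Gamma'\le\Gamma$, and $q'\ge q^*$, which imply (A.8).

If $q<q^*$, then $A_2\ge1$ gives $\rho\le\mathcal C(q)^\sigma\le C^\sigma$, so $\theta\ge0$. Let $s^\circ:=k^*/(\mathcal C(q)+k^*)$. Then $\mathcal C(q)^\sigma=((1-s^\circ)q)^{-p}=k^*/(s^\circ q)$. Therefore
$$\frac1m\ge\Big(\frac{1-s^\circ}{1-s}\Big)^p\ge1+p\,\frac{s-s^\circ}{1-s},\qquad\text{so}\qquad\frac{\Gamma'}{\Gamma}=1-\frac\chi p\Big(\frac1m-1\Big)\le\frac{s^\circ}{s}.$$
By (2.3), $\beta\Gamma'q'\le s^\circ\Gamma q$. For every $x>0$,
$$\mathcal C(x\wedge q^*)^\sigma=\frac{\mathcal C(x\wedge q^*)+k^*}{x\wedge q^*}\ge\frac{k^*}{\beta x}.$$
Hence
$$(A_2')^\sigma\ge\frac{k^*\lambda'}{\beta\Gamma'q'}\ge(1+\theta)\frac{k^*\lambda}{s^\circ\Gamma q}=(1+\theta)A_2^\sigma,$$
which proves (A.8).

**Step 3: conclusion.** The function $c^\circ$ is increasing. So Steps 1 and 2 and (A.5) give the second inequality in each part of the lemma, including the strictness in part 1.

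The first inequality in each part is an equality unless capital crosses $k^*$. Note that $V^-/V^+=u'(c^\circ(q))/u'(c)$. If $k\ge k^*>k'$, then
$$c=F(k)-k'-C>F(k^*)-k^*-\mathcal C(q)=c^\circ(q),$$
so $V=V^+\le V^-$. If $k<k^*\le k'$, then $c<c^\circ(q)$, so $V=V^-\le V^+$. ∎

### A.5 Proof of Proposition 3.3

By Lemmas 2.1 and A.1, $\lambda_t$ and $\rho_t$ are bounded away from zero, and $V_t^+$ is bounded.

**Part 1.** The sequence $G_t=\lambda_t\rho_t^{1/\sigma}$ is bounded away from zero. By (A.7), $G_{t+1}\le b_{t+1}^{-1/p}G_t$, where $b_{t+1}>1$ for large $t$. Hence $b_t\to1$ and $k_t\to k^*$. Now apply Lemma 3.1.

**Part 2.** We first show that $V_t\le1$ for all $t$. Since $V_t$ is nondecreasing, it suffices to show $V_t\to1$. In the situation of part 1, this follows from $(q_t,\lambda_t,\rho_t)\to(q^*,\lambda^*,(C^*)^\sigma)$.

Otherwise $k_{t+1}\ge k^*$ for infinitely many $t$. Take a subsequence of such dates along which $q_t\to\hat q$. At these dates $V_t\le V_t^+\le V_{t+1}=V_{t+1}^+$. So $V_t$ has a finite limit $V_\infty\ge1$, and along the subsequence $V_t^+\to V_\infty$ and $V_{t+1}^+/V_t^+\to1$. Neither of the two factors of $V^+$ decreases at these dates, so the growth ratio of each factor tends to one.

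If $\hat q>q^*$, then $\liminf s_t>\beta$ along the subsequence. The growth ratio of the second factor is then bounded away from one, a contradiction. So $\hat q\le q^*$, and $M_t\to V_\infty$ along the subsequence.

Suppose $V_\infty>1$. Then $M_t=A_2$ at all late dates of the subsequence, and
$$m_t\le\rho_t/\mathcal C(q_t)^\sigma\to V_\infty^{-\sigma}<1.$$
Thus $\theta_t$ is bounded away from zero along the subsequence, and (A.8) contradicts $M_{t+1}/M_t\to1$. Therefore $V_\infty=1$.

Now let $k_t\ge k^*$. Then $1\le V_t^+=V_t\le1$, so $M_t=1$. This gives $q_t\le q^*$ and $\rho_t\ge\mathcal C(q_t)^\sigma\ge(C^*)^\sigma$. If $k_{t+1}<k^*$, Lemma 3.2 would give $V_{t+1}>1$, which is impossible. ∎

### A.6 Proof of Lemma 3.4

We show that $c_t$ converges. For large $t$ we have $b_{t+1}\le1$ and hence $\lambda_{t+1}\ge(1+\theta_t)\lambda_t$. There are three cases.

*Case 1: $\theta_t>0$ for all large $t$.* Then $c_t$ is eventually decreasing.

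*Case 2: $\theta_t\le0$ for all large $t$.* Then $\Gamma_t$ is eventually nondecreasing. If $\Gamma_t\to\infty$, then $\lambda_t\to\infty$ by Lemma A.1. Otherwise $\sum_t|\theta_t|\lambda_t<\infty$ by (2.4b). Since $\lambda_t+\sum_{j<t}|\theta_j|\lambda_j$ is eventually nondecreasing, $\lambda_t$ has a limit in $(0,\infty]$.

*Case 3: neither of the above.* There are arbitrarily late dates $i\le j$ with
$$\theta_{i-1}\le0,\qquad \theta_i,\dots,\theta_j>0,\qquad \theta_{j+1}\le0.$$
By (A.3), $c_i<w(k_i)$ and $c_{j+1}>w(k_{j+1})\ge c^*$. Also $c_i>\dots>c_{j+1}$. Therefore $k_i>k_{j+1}$, and some $t\in[i,j]$ satisfies
$$k_t\ge k^*,\qquad k_t>k_{t+1},\qquad c_t>c_{t+1},\qquad c_t>c^*. \tag{A.9}$$
Since $\Phi\le c^*$, Lemma A.2 gives $c_{t-1}>c_t$ and $C_{t-1}>C_t$. Then (2.1) gives $k_{t-1}>k_t$. So (A.9) holds at $t-1$, and by induction at all earlier dates. As $t$ is arbitrarily large, the whole sequence $c_t$ is decreasing.

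By Lemma 3.1, the plan converges to a steady state $k\ge k^*$. If $\Phi(k)=0$, then $k=k_H$. Otherwise $\lambda_t$ has a finite limit, $\Gamma_t=\rho_t\lambda_t$ is bounded, and $\theta_t\to\beta F'(k)-1$. By (2.4b) this limit is zero, so $k=k^*$. ∎

### A.7 Proof of Theorem 1

Suppose $\Gamma_t>0$ for all $t$. By Proposition 3.3, either the plan converges to $k^*$, or $k_t\ge k^*$ for all large $t$. In the latter case Lemma 3.4 applies. So (Z) or (H) holds. The limits of $\tau_t$ follow from $R_t\to1/\beta$.

Suppose instead that $\Gamma_T\le0$. By induction on (2.4), $\Gamma_t\le0$ and $\theta_t\ge\chi_t/\sigma$ for all $t\ge T$. By Lemma 2.1 and (2.4b), $\Gamma_t\to-\infty$. Since $\rho_t$ is bounded below, $\lambda_t\to\infty$ and $c_t\to0$. By Lemma 3.1, $k_t$ converges to $k_L$ or $k_H$.

Suppose the limit is $k_H$. Fix a large $t\ge T$, and multiply every $q_j$ with $j\ge t+1$ by $1+\epsilon$, where $\epsilon>0$ is small. By (A.1), this multiplies $y_j$ and $k_{j+1}$ by $\alpha:=(1+\epsilon)^{1-p}<1$ for all $j\ge t+1$. For $j\ge t+2$, workers' consumption changes by
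$$F(\alpha k_j)-F(k_j)+(1-\alpha)y_j\ge(1-\alpha)\big(y_j-k_jF'(\alpha k_j)\big).$$
This is positive for all such $j$ if $t$ is large and $\epsilon$ is small, because $y_j/k_j\to1/\beta>F'(k_H)$.

The only other terms of welfare that change are $\beta^tu(c_t)+\beta^{t+1}u(c_{t+1})$. By the date-$t$ term of (A.2) and by (2.4b), their derivative in $\epsilon$ at zero is
$$\frac{\beta^{t+1}}{\sigma-1}\big(\lambda_{t+1}y_{t+1}-\Gamma_{t+1}q_{t+1}\big)>0.$$
This contradicts optimality. Hence (L) holds. ∎

### A.8 Proof of Theorem 2

Let $X_t:=(k_t,q_t,\lambda_t,\Gamma_t)$. Near $X^*:=(k^*,q^*,\lambda^*,\gamma^*)$, equations (2.1), (2.3), and (2.4) define $X_{t+1}$ as a $C^1$ function of $X_t$. We compute the eigenvalues of its derivative at $X^*$.

Let hats denote log deviations, and look for solutions of the linearized system with $\hat q_t=\mu^t$. Put
$$e:=1-\beta,\qquad v:=1-\beta\mu,\qquad \omega:=v(1-1/\mu),$$
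$$\phi:=-\frac{k^*F''(k^*)}{F'(k^*)}>0,\qquad r:=-\frac{u''(c^*)}{u'(c^*)}\frac{pk^*}{\beta e}>0.$$
By (A.1) and (2.1),
$$\hat C_t=(1-p)\frac ve\,\hat q_t,\qquad \hat k_{t+1}=\Big(\mu-\frac{pv}{e}\Big)\hat q_t,\qquad \hat\lambda_t=-r\omega\,\hat q_t.$$
The linearization of (2.4) is
$$\theta_t=(\mu-1)\hat\lambda_t-\phi\hat k_{t+1},\qquad(\mu-1)\hat\Gamma_t=-(\sigma-1)\theta_t,\qquad\frac{\sigma\beta}{e}\theta_t=\hat\lambda_t+\sigma\hat C_t-\hat\Gamma_t.$$
Eliminate $\theta_t$ and $\hat\Gamma_t$, and use the identity $(e-\sigma v)(e\mu-pv)=\mu[e^2-(\sigma+p\beta)\omega]$. For $\mu\ne0,1$, such a solution exists if and only if
$$\frac{\sigma r}{e}\,\omega^2+\Big(\frac pe+\frac{\phi(\sigma+p\beta)}{e^2}\Big)\omega-\phi=0.$$
The roots satisfy
$$\omega_-<0<\omega_+<\frac{e^2}{\sigma+p\beta}\le(1-\sqrt\beta)^2,$$
where the last inequality is Cauchy–Schwarz with $1/\sigma+1/p=1$.

Each root $\omega$ yields the equation $\beta\mu^2-(1+\beta-\omega)\mu+1=0$. For $\omega_-$, one solution lies in $(0,1)$ and the other exceeds $1/\beta$. For $\omega_+$, there are two distinct solutions in $(1,1/\beta)$. These four numbers are all the eigenvalues, so $X^*$ is hyperbolic with one stable direction. By the stable manifold theorem (Shub, 1987, Chapter 5), every orbit converging to $X^*$ eventually lies on one $C^1$ curve $W$.

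Along any optimal plan, $X_t$ is recovered from $X_{t+1}$ by a fixed $C^1$ map defined on an open set. Indeed, $C_t^\sigma=k_{t+1}/(\beta q_{t+1})$ and $q_t=C_t^{1-\sigma}+\beta q_{t+1}$. Equations (2.4) are then a linear system in $(\lambda_t,\Gamma_t)$ with determinant $1+\chi_t>0$. Finally, $c_t=(u')^{-1}(\lambda_t)$ and $k_t=F^{-1}(c_t+C_t+k_{t+1})$.

Under (Z) we have $X_t\to X^*$. So $X_0$ lies in the image of $W$ under some iterate of this backward map. The union of these images is a countable union of $C^1$ curves, and so is its projection on the coordinates $(k_0,\Gamma_0)=(k_0,\gamma)$. The last claim follows from Theorem 1. ∎

### A.9 Proof of Theorem 3

**Part 1.** If (L) fails, then $\Gamma_t>0$ for all $t$. By Lemma A.1, $\gamma=\rho_0\lambda_0\ge\varepsilon u'(F(k_0))$, which proves the first claim. If $k_0\ge k^*$, Proposition 3.3 gives $k_1\ge k^*$, $C_0\ge\mathcal C(q_0)\ge C^*$, and $\rho_0\ge(C^*)^\sigma$. Hence $c_0\le F(k_0)-k^*/\beta$ and $\gamma\ge u'(F(k_0)-k^*/\beta)(C^*)^\sigma$.

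**Part 3 with $\gamma\le\gamma^*$.** For $k_0=k^*$, the bound in part 1 equals $\gamma^*$. If $\gamma=\gamma^*$, the constant plan satisfies the Euler and transversality conditions of the strictly concave problem that ignores (2.2). It is therefore the unique optimum.

**Part 2, and part 3 with $\gamma>\gamma^*$.** In both cases $k_0\ge k^*$ and $\gamma>\gamma^*$. We solve an auxiliary convex problem and show that its solution is the optimal plan.

Let $\tilde u(c):=u(c\wedge c^*)$. Let $\tilde F(k):=F(k)$ for $k\ge k^*$ and $\tilde F(k):=c^*+k/\beta$ for $k<k^*$. Then $\tilde F\ge F$ is concave and $C^1$, and $\tilde w(k):=\tilde F(k)-k\tilde F'(k)\ge c^*$. Let $K_{t+1}$ denote the right-hand side of (2.2), which is convex in the sequence $\{C_t\}$. The auxiliary problem is
$$\max\sum_t\beta^t[\tilde u(c_t)+\gamma U(C_t)]\quad\text{s.t.}\quad c_t+C_t+k_{t+1}\le\tilde F(k_t),\quad k_{t+1}\ge K_{t+1}.$$
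All variables are bounded, and every plan is feasible. Upper semicontinuity and Fatou's lemma give a solution with finite value. We take one in which the resource constraints bind. Let $d_{t+1}:=k_{t+1}-K_{t+1}\ge0$, and for now define $y_t$ and $\chi_t$ with $K_{t+1}$ in place of $k_{t+1}$.

*Step 1: optimality conditions.* Vary finitely many of the $q_t$ and $d_{t+1}$. The $c_t$ are $C^1$ functions of these variables, and $\tilde u$ is concave and locally Lipschitz. So the first-order conditions hold for some supergradients $\lambda_t\in\partial\tilde u(c_t)\subset[0,u'(c_t)]$. A diagonal argument gives one sequence $\{\lambda_t\}$ that works at all dates.

Define $\xi_t$ and $\Gamma_t$ as in Section A.2, with $\tilde F$ in place of $F$. The conditions for $q_t$ are unchanged. The condition for $d_{t+1}$ is $\xi_t\le0$, with equality if $d_{t+1}>0$. Thus $\Gamma_t$ is nondecreasing. Since $\xi_t\ge-\lambda_t$,
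$$0<\gamma\le\Gamma_t\le\lambda_tC_t^\sigma(1+\sigma/\chi_t).$$
Hence $\lambda_t>0$, which implies $c_t\le c^*$. So (2.4) holds for $\tilde F$, with $\theta_t\le0$ and $m_t\ge1$.

*Step 2: $d_{t+1}=0$ for all $t$.* Suppose $d_{T+1}>0$. Then $m_T=1$ and $\Gamma_{T+1}=\Gamma_T$, so
$$C_{T+1}^\sigma\le\rho_{T+1}=\beta\tilde F'(k_{T+1})C_T^\sigma.$$
Multiplying by $q_{T+1}$ gives $y_{T+1}\le\tilde F'(k_{T+1})K_{T+1}$. Since $d_{t+1}=\tilde F(k_t)-c_t-y_t$, we obtain
$$d_{t+1}\ge\tilde F'(k_t)d_t+\tilde w(k_t)-c^*>0$$
for $t=T+1$, and by induction for all $t>T$. By concavity and $\tilde F(0)=c^*$,
$$\tilde F(k_t)-\tilde F(k_t-d_t)\le\frac{d_t}{k_t}\big(\tilde F(k_t)-c^*\big)\le d_{t+1}.$$
Therefore, setting $d_t=0$ for all $t>T$ raises $c_T$ and lowers no other $c_t$. The result is again a solution, so by Step 1 the new $c_T$ is at most $c^*$. But then welfare has strictly increased, a contradiction.

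*Step 3: $k_t\ge k^*$ for all $t$.* Suppose $k_t\ge k^*>k_{t+1}$. Then $c_t+C_t>c^*+C^*$. Consider any $j\ge t$ with $k_{j+1}<k^*$. By (2.4a), $\lambda_{j+1}\le\lambda_j$, so $c_{j+1}\ge c_j$. Also $y_{j+1}=\tilde F(k_{j+1})-c_{j+1}\ge k_{j+1}/\beta$, so $C_{j+1}\ge C_j$.

By induction, $c_{j+1}+C_{j+1}>c^*+C^*$ and $k^*-k_{j+2}>(k^*-k_{j+1})/\beta$ for all $j\ge t$. Capital then becomes negative, a contradiction.

By Steps 2 and 3, the solution is a plan of the original economy. By (A.4), $q_t\le q^*$ for all $t$.

*Step 4: $\lambda_t>\lambda^*$ for all $t$.* Suppose not, and let $t$ be the first date with $\lambda_t\le\lambda^*$. In part 2, Lemma A.1 gives $\lambda_0>\gamma/(\sigma F(k_0)^\sigma)\ge\lambda^*$, so $t\ge1$. In part 3, $k_0=k^*$. In both cases the following holds at $j=t$:
$$\lambda_j\le\lambda^*,\quad\text{and either }k_j=k^*\text{ or }(j\ge1\text{ and }\lambda_j\le\lambda_{j-1}). \tag{A.10}$$
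Condition (A.10) implies $c_j=c^*$. We show that it also implies $\lambda_{j+1}\le\lambda_j$, and hence holds at $j+1$.

If $k_j=k^*$, then $y_j=k^*/\beta$. Together with $q_j\le q^*$, this gives $s_j\le\beta$, so $k_{j+1}=k^*$. Then (2.4a) gives $\lambda_{j+1}\le\lambda_j$.

If $k_j>k^*$, then $c_j>\Phi(k_j)$, so $y_j<k_j/\beta$. Suppose $k_{j+1}\ge k_j$, so that $s_j>\beta$. Since $c_i\le c_j$ for all $i$, induction on $i\ge j$ gives
$$k_i\ge k_j,\qquad q_i\ge q_j,\qquad y_i\ge y_j,\qquad s_i\ge s_j.$$
Then $q_i\to\infty$, which is impossible. So $k_{j+1}<k_j$. By Lemma A.2 and (A.10), $\lambda_{j+1}<\lambda_j$.

Thus $c_j=c^*$ for all $j\ge t$, and by Lemma 3.1 the plan converges to $k^*$. The sequence $\lambda_j$ is eventually nonincreasing. It has a positive limit $\lambda_\infty\le\lambda^*$, because $\Gamma_j\ge\gamma$ and $\rho_j$ is bounded. Then $\theta_j\to0$ and $\Gamma_j\to\lambda_\infty(C^*)^\sigma\le\gamma^*<\gamma$, a contradiction.

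*Step 5: optimality in the original problem.* By Step 4, $c_t<c^*$ and $\lambda_t=u'(c_t)$ for all $t$. Lemma 3.4 now applies. Since $\Gamma_t\ge\gamma>\gamma^*$, the limit cannot be $k^*$. So the plan satisfies (H), and $\sup_tc_t<c^*$.

Take any other plan with finite welfare, and mix it with ours using a small positive weight. The mixture is feasible in the auxiliary problem and has $c_t\le c^*$ for all $t$, so $\tilde u=u$ along it. Its welfare is therefore at most that of our plan. By strict concavity, the other plan has strictly lower welfare. ∎

## References

Chamley, C. (1986). Optimal taxation of capital income in general equilibrium with infinite lives. *Econometrica* 54(3), 607–622.

Judd, K. L. (1985). Redistributive taxation in a simple perfect foresight model. *Journal of Public Economics* 28(1), 59–83.

Kamihigashi, T. (2001). Necessity of transversality conditions for infinite horizon problems. *Econometrica* 69(4), 995–1012.

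Kemp, M. C., N. V. Long, and K. Shimomura (1993). Cyclical and noncyclical redistributive taxation. *International Economic Review* 34(2), 415–429.

Lansing, K. J. (1999). Optimal redistributive capital taxation in a neoclassical growth model. *Journal of Public Economics* 73(3), 423–453.

Reinhorn, L. J. (2019). On optimal redistributive capital taxation. *Journal of Public Economic Theory* 21(3), 460–487.

Shub, M. (1987). *Global Stability of Dynamical Systems*. Springer.

Straub, L. and I. Werning (2020). Positive long-run capital taxation: Chamley-Judd revisited. *American Economic Review* 110(1), 86–119.

Zames, G. and P. L. Falb (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM Journal on Control* 6(1), 89–108.
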